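\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\folF}{\mathscr{F}}
\newcommand{\arcs}{\mathscr{A}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\conv}{conv}

\title{Flowability of homeomorphisms in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a homeomorphism of a manifold, or of any finite dimensional locally compact separable metric space, embeds in a flow if and only if it belongs to a path connected nilpotent group of homeomorphisms. We also characterize, by a matching property, the homeomorphisms that embed in a flow with prescribed orbits.
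\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{S: introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this paper we characterize the time one maps of continuous flows, first when the orbits of the flow may be chosen freely, and then when they are prescribed. Both characterizations hold in every dimension, and neither places any restriction on the dynamics.

Throughout, $X$ is a locally compact separable metric space. We regard its group of homeomorphisms $\Homeo(X)$ as acting on the one point compactification of $X$, and we give it the topology of uniform convergence there. Thus $(f_t)$ is a path in $\Homeo(X)$ exactly when $f_t(x)$ and $f_t^{-1}(x)$ are jointly continuous in $t$ and $x$. A \emph{flow} $(\Phi^t)$ is a continuous action of $\R$ on $X$, and a homeomorphism $f$ is \emph{flowable} if $f=\Phi^1$ for some flow.

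The problem of recognizing flowable homeomorphisms was studied on the interval by Fort \cite{Fo1955}, for certain classes of plane homeomorphisms by Andrea \cite{An1965} and Jones \cite{Jo1972}, and for Morse--Smale diffeomorphisms by Palis \cite{Pa1969}. Even in the plane, and in the absence of fixed points, there are delicate obstructions (see \cite{BeLe2003}). Our starting point is the theorem of Le Roux, O'Farrell, Roginskaya, and Short \cite{LORS}, who considered plane homeomorphisms that push points forward along the leaves of the Reeb foliation. They showed that such a map embeds in a flow along the leaves precisely when it has two properties, called the four point and eight point matching properties. They also observed that the problem becomes harder when nonseparated leaves accumulate on one another.

Let us begin without a foliation. If $f=\Phi^1$, then $f$ lies in a path connected abelian group of homeomorphisms, namely $\{\Phi^t : t\in\R\}$. We shall prove that this condition is sufficient, and that it remains so when `abelian' is relaxed to `nilpotent'. In particular, \emph{a homeomorphism of a manifold is flowable if and only if it is isotopic to the identity through homeomorphisms that commute with one another}.

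For a smooth isotopy of commuting diffeomorphisms of a closed manifold one can simply average the generating vector field. In the topological setting there is nothing to differentiate, and the flow cannot in general be found in the given group, or in its closure. For example, the integer valued functions form a closed path connected subgroup of $L^2[0,1]$ that contains no line. After embedding $L^2[0,1]$ linearly and isometrically in $C[0,1]$, we can make this group act on $[0,1]\times\R$ by the maps $(x,y)\mapsto (x,y+h(x))$. The result is a closed path connected abelian group of homeomorphisms that contains no nontrivial flow.

Now suppose that the orbits are prescribed. Let $(\Psi^t)$ be any flow on $X$, let $\folF$ be its family of oriented orbits, and let $X'$ be the complement of its set of rest points. By a theorem of Whitney \cite{Wh1933}, every oriented one dimensional foliation of a manifold is such a family. An \emph{$\folF$-homeomorphism} is a homeomorphism $f$ of $X$ that fixes the rest points, given together with a continuous function $\tau:X'\to\,]0,\infty[$ such that
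\[
f(x)=\Psi^{\tau(x)}(x),\qquad x\in X'.
\]
We call $f$ \emph{$\folF$-flowable} if there are a flow $(\Phi^t)$ on $X$ that fixes the rest points, and a continuous function $T:X'\times\R\to\R$, such that $T(x,\cdot)$ is an increasing homeomorphism of $\R$ and
\[
\Psi^r(x)=\Phi^{T(x,r)}(x),\qquad T(x,0)=0,\qquad T(x,\tau(x))=1
\]
for all $x$ and $r$. For nonsingular foliations of the plane these notions agree with those of \cite{LORS}.

An \emph{arc} is an element $(x,r)$ of the space $\arcs=X'\times[0,\infty[$. We think of it as the piece of orbit that runs from $x$ to $\Psi^r(x)$, and we call it \emph{degenerate} if $r=0$. An $\folF$-homeomorphism acts on arcs by
\[
f_*(x,r)=\bigl(f(x),\,r+\tau(\Psi^r(x))-\tau(x)\bigr).
\]
Let $\equiv_f$ be the smallest equivalence relation on $\arcs$ that is closed in $\arcs\times\arcs$ and relates each arc to its image under $f_*$. We say that $f$ has the \emph{arc matching property} if
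\begin{itemize}
\item no nondegenerate arc is $\equiv_f$-equivalent to a degenerate arc, and
\item whenever $x$ tends to a rest point $p$ through $X'$, the piece of orbit $\{\Psi^r(x):0\leq r\leq\tau(x)\}$ shrinks to $p$.
\end{itemize}
The second condition is empty for a nonsingular foliation. For the Reeb foliation, the two equivalence relations of \cite{LORS} record the first two steps in the generation of $\equiv_f$: one passage to the limit, followed by one use of transitivity.

An $\folF$-flowable map has the arc matching property. Indeed, the periods of an orbit in $X'$ form a discrete group, so continuity forces
\begin{equation}\label{E: cocycle}
T(x,a+r)=T(x,a)+T(\Psi^a(x),r).
\end{equation}
It follows that $T\circ f_*=T$ on $\arcs$, and hence that $T$ is constant on the classes of $\equiv_f$. Since $T$ vanishes exactly on the degenerate arcs, the first condition holds. The second holds because $\Phi$ is continuous at the rest points.

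We can now state our two theorems.

\begin{theorem}\label{T: main}
Suppose that $X$ is finite dimensional. A homeomorphism of $X$ is flowable if and only if it belongs to a path connected nilpotent subgroup of $\Homeo(X)$.

Furthermore, let $H$ be such a subgroup, of class at most $c$, and let $g_1,\dots,g_k$ be elements of $H$. Then there is a continuous action on $X$ of a connected nilpotent Lie group $N$ of class at most $c$, whose image in $\Homeo(X)$ contains $g_1,\dots,g_k$, such that each element of $N$
\begin{enumerate}
\item[(i)] agrees on each $H$-orbit with some element of $H$;
\item[(ii)] commutes with every homeomorphism that centralizes $H$;
\item[(iii)] preserves every $H$-invariant Radon measure.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T: arcs}
Let $\folF$ be the family of oriented orbits of any flow on $X$. An $\folF$-homeomorphism is $\folF$-flowable if and only if it has the arc matching property.
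\end{theorem}

The group $H$ in Theorem~\ref{T: main} need not be closed, locally compact, or finite dimensional. The nearest earlier result that we know is the theorem of Gleason and Palais \cite{GlPa1957}, which turns a path connected group of finite dimension into a Lie group. We apply their theorem to one $H$-orbit at a time, and our main task is to show that the resulting flows fit together continuously, although the Lie group may change abruptly from orbit to orbit.

Theorem~\ref{T: arcs} covers all plane foliations, and it allows rest points, closed orbits, and recurrence in any dimension. A related result was obtained by Bonatti and Zhang \cite{BoZh2020}, who constructed an invariant length along the centre leaves of a transitive partially hyperbolic diffeomorphism with one dimensional topologically neutral centre. They point out that their result fails without transitivity.

The necessity of both conditions has been established above. We prove Theorem~\ref{T: main} in Sections~\ref{S: roots}--\ref{S: mainProof}, and Theorem~\ref{T: arcs}, independently, in Sections~\ref{S: size} and~\ref{S: arcsProof}. Section~\ref{S: examples} contains examples showing that, in Theorem~\ref{T: main}, it is not enough for the path connected group to be solvable, and it is not enough for it to contain the homeomorphism in its centre.

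%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Roots in nilpotent Lie groups}\label{S: roots}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The exponential map of a simply connected nilpotent Lie group is a diffeomorphism, so each element $g$ has real powers $g^s=\exp(s\log g)$. In this section we show that the fractional powers of a point on a path can be written as products of a bounded number of points of the path and their inverses. The bound depends neither on the path nor on the group, apart from its dimension. We write $K^m$ for the set of products of $m$ elements of a set $K$.

\begin{proposition}\label{P: roots}
Given positive integers $d$ and $m$, there is an integer $m'\geq m$ with the following property. Let $G$ be a simply connected nilpotent Lie group of dimension at most $d$, and let $K$ be a compact path connected subset of $G$ such that $1\in K$ and $K=K^{-1}$. Then $g^s\in K^{m'}$ whenever $g\in K^m$ and $|s|\leq 1$.
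\end{proposition}

We begin with vector spaces, where we use a device that is familiar from the proof of Yamabe's theorem on path connected subgroups of Lie groups (see \cite{Go1969}). Let $|\cdot|$ be the maximum norm on $\R^e$.

\begin{lemma}\label{L: cube}
Let $Q=\{u\in\R^e : |u-b|\leq C\}$. If $F:Q\to\R^e$ is continuous and $|F(u)-u|\leq C$ on $Q$, then $F$ takes the value $b$.
\end{lemma}
\begin{proof}
Apply Brouwer's fixed point theorem to the map $u\mapsto b+u-F(u)$.
\end{proof}

\begin{corollary}\label{C: convex}
Let $A$ be a compact path connected subset of $\R^d$ such that $0\in A$ and $A=-A$, and let $R$ be a positive integer. Each element of $R\conv A$ is a sum of at most $d(R+2d+1)$ elements of $A$.
\end{corollary}
\begin{proof}
Let $e$ be the dimension of the span of $A$, and choose a basis $a_1,\dots,a_e$ of this span from $A$ whose determinant has the largest possible absolute value. We take coordinates in this basis. By Cramer's rule, $|a|\leq 1$ for each $a$ in $A$.

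Choose a path $v_j:[0,1]\to A$ from $0$ to $a_j$, and extend it to $\R$ by the rule $v_j(t+1)=v_j(t)+a_j$. Then $|v_j(t)-ta_j|\leq 2$, so the map $F(u)=v_1(u_1)+\dots+v_e(u_e)$ satisfies $|F(u)-u|\leq 2d$. If $b\in R\conv A$ then $|b|\leq R$, and Lemma~\ref{L: cube} gives $b=F(u)$ for some $u$ with $|u|\leq R+2d$. Each term $v_j(u_j)$ is then a sum of at most $R+2d+1$ elements of $A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P: roots}]
In the Lie algebra of $G$, define
\[
A_1=\log K,\qquad A_{j+1}=\{[a,b] : a\in A_1,\ b\in A_j\}.
\]
These sets satisfy the hypotheses of Corollary~\ref{C: convex}, and $A_j=\{0\}$ for $j>d$. Let
\[
C_j=\conv A_j,\qquad B_j=C_j+C_{j+1}+\cdots.
\]
The sets $B_j$ are convex and symmetric, and they decrease with $j$. By the Jacobi identity and induction on $i$, we have $[C_i,C_j]\subset 2^{i-1}C_{i+j}$.

Below, $R_1,R_2,\dots$ are positive integers that depend only on $d$ and on a given positive integer $R$. The Baker--Campbell--Hausdorff series terminates in degree $d$ and has universal coefficients, so it has the following two consequences.
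\begin{enumerate}
\item[(a)] If $u,v\in RB_j$, then $\log(\exp u\exp v)\in u+v+R_1B_{j+1}$.
\item[(b)] If $b=[a_1,[a_2,\dots,a_j]]$, where $a_1,\dots,a_j\in A_1$, then the logarithm of the corresponding group commutator of $\exp a_1,\dots,\exp a_j$ lies in $b+R_2B_{j+1}$.
\end{enumerate}

We claim that $\exp(RB_j)$ is contained in a power of $K$ whose exponent depends only on $d$ and $R$. This is trivial for $j>d$, and we argue by downward induction on $j$. Write an element $u$ of $RB_j$ as $u'+u''$, where $u'\in RC_j$ and $u''\in RB_{j+1}$. By Corollary~\ref{C: convex}, $u'=b_1+\dots+b_M$, where $b_i\in A_j$ and $M\leq d(R+2d+1)$. Let $h$ be the product of the $M$ group commutators that correspond to $b_1,\dots,b_M$. Then $h\in K^{R_3}$. From (b) and repeated use of (a) we obtain $\log h\in u'+R_4B_{j+1}$. One more use of (a) gives
\[
\log(h^{-1}\exp u)\in R_5B_{j+1},
\]
and the claim follows from the inductive hypothesis.

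By (a), there is an integer $R$, depending only on $d$ and $m$, such that $\log g\in RB_1$ for all $g$ in $K^m$. Then $s\log g\in RB_1$ for $|s|\leq1$, and the claim completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The group induced on an orbit}\label{S: orbit}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section and the next, $X$ has finite dimension $n$, and $H$ is a path connected subgroup of $\Homeo(X)$ that is nilpotent of class at most $c$. For $x$ in $X$, let $G_x$ be the quotient of $H$ by the closed normal subgroup of elements that fix every point of the orbit $Hx$. This is a path connected metrizable group, which acts faithfully and transitively on $Hx$ and depends only on that orbit. We shall show that it can be made into a Lie group whose dimension is bounded independently of $x$.

We use the theorem of Gleason and Palais in the following form.

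\begin{theorem}[{\cite[Sections 3 and 7]{GlPa1957}}]\label{T: GP}
Let $G$ be a path connected metrizable topological group whose compact subsets have dimension at most $d$. Then $G$ has a finer topology for which it is a connected Lie group of dimension at most $d$, and every path in $G$ remains continuous for this topology.
\end{theorem}

We call this finer topology the \emph{Lie topology}; its basic open sets are the path components of the open sets of $G$. The condition on compact subsets holds, with $d=nr$, if $G$ admits a continuous injection into $X^r$. We therefore look for a bounded number of points in $Hx$ whose common stabilizer in $G_x$ is trivial. When $H$ is abelian, one point is enough. For the general case we need a lemma about characters.

\begin{lemma}\label{L: characters}
Let $G$ be a path connected topological group and $S$ a subgroup. Suppose that there is a continuous map $p$ from $G$ to a separable metric space of dimension at most $d$ whose nonempty fibres are the left cosets of $S$. Call a homomorphism $\chi:G\to\R/\Z$ \emph{admissible} if it vanishes on $S$ and is continuous along every path. Then there are elements $h_0,\dots,h_d$ of $G$ such that the only admissible homomorphism that vanishes on all of them is zero.
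\end{lemma}
\begin{proof}
Let $P$ be the set of paths $\gamma:[0,1]\to G$ with $\gamma(0)=1$. For admissible $\chi$, let $\tilde\chi(\gamma)$ be the end point of the lift of $\chi\circ\gamma$ to $\R$ that starts at $0$. Since $G$ is path connected, the function $\tilde\chi$ on $P$ determines $\chi$.

Suppose that $\tilde\chi_1,\dots,\tilde\chi_e$ are linearly independent over $\R$, and let $\Lambda:P\to\R^e$ be the map with these components. We show that $\Lambda$ is onto and that $e\leq d$. Choose paths $\gamma_1,\dots,\gamma_e$ whose images under $\Lambda$ form a basis, extend them to $\R$ by the rule $\gamma_j(t+1)=\gamma_j(1)\gamma_j(t)$, and put
\[
w(u)=\gamma_1(u_1)\cdots\gamma_e(u_e),\qquad u\in\R^e.
\]
Let $F(u)$ be the image under $\Lambda$ of the path $t\mapsto w(tu)$. Then $F$ is a continuous lift of the map $(\chi_1,\dots,\chi_e)\circ w:\R^e\to\T^e$. If we take coordinates in the basis $\Lambda(\gamma_j)$, then $F(u)-u$ is $\Z^e$-periodic, and hence bounded by some constant $C$. By Lemma~\ref{L: cube}, $F$ is onto, and so is $\Lambda$.

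Let $Q$ be the cube $|u|\leq C+1$. On $Q$, the map $(\chi_1,\dots,\chi_e)\circ w$ is constant on the fibres of $p\circ w$. It therefore equals $\psi\circ p\circ w$ for a continuous map $\psi$ from the compact set $p(w(Q))$ to $\T^e$. If $e>d$, then $\psi$ can be uniformly approximated by continuous maps that omit the value $0$ (see \cite[Chapter VI]{HuWa1941}). Lifting a close enough approximation, we obtain a continuous map $F':Q\to\R^e$ that has no zero and satisfies $|F'-F|\leq 1$. This contradicts Lemma~\ref{L: cube}, so $e\leq d$.

Now take $e$ as large as possible; if $e=0$ there is nothing to prove. Choose paths $\delta_0,\dots,\delta_d$ whose images under $\Lambda$ generate a dense subgroup of $\R^e$, and let $h_i=\delta_i(1)$. If $\chi$ is admissible, then $\tilde\chi=\ell\circ\Lambda$ for some linear form $\ell$. If $\chi$ also vanishes on each $h_i$, then $\ell$ takes integer values on a dense subgroup. Hence $\ell=0$, and $\chi=0$.
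\end{proof}

\begin{proposition}\label{P: frame}
There is an integer $r$, depending only on $n$ and $c$, such that for each $x$ in $X$ some element of $(Hx)^r$ has trivial stabilizer in $G_x$. Consequently $G_x$, with its Lie topology, is a connected nilpotent Lie group of dimension at most $nr$.
\end{proposition}
\begin{proof}
Write $G=G_x$, and let $1=Z_0\subset Z_1\subset\dots\subset Z_c=G$ be its upper central series, whose terms are closed. We construct, by induction on $j$, an element of $(Hx)^{r_j}$ whose stabilizer meets $Z_j$ trivially, where $r_1=1$ and $r_{j+1}=r_j(nr_j+2)$. For $j=1$ we take $x$ itself, since a central element that fixes $x$ fixes its whole orbit.

Suppose that the stabilizer $S$ of an element $y$ of $(Hx)^{r_j}$ meets $Z_j$ trivially. Let $L$ be the path component of the identity in $Z_j$, which is normal in $G$. The map $p(g)=gy$ is continuous on $G$ and injective on $L$, so Theorem~\ref{T: GP} applies to $L$. With the Lie topology on $L$, the quotient
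\[
A=L/(L\cap Z_{j-1})
\]
is a connected abelian Lie group. Let $h_0,\dots,h_d$ be the elements provided by Lemma~\ref{L: characters} for $G$, $S$, and $p$, with $d=nr_j$. We claim that an element $z$ of $Z_{j+1}$ that fixes each of $y,h_0y,\dots,h_dy$ is trivial. This will complete the induction.

For $g$ in $G$, the commutator $[z,g]=z^{-1}g^{-1}zg$ lies in $Z_j$, and it lies in $L$ because $G$ is path connected. Let $\kappa(g)$ be its class in $A$. The identity
\[
[z,gg']=[z,g']\,g'^{-1}[z,g]g'
\]
shows that $\kappa:G\to A$ is a homomorphism, and $\kappa$ is continuous along paths. If $g$ belongs to $S$, or is one of the $h_i$, then $[z,g]$ fixes $y$, so it lies in $S\cap Z_j$ and is trivial. Thus, for each continuous character $\xi$ of $A$, the homomorphism $\xi\circ\kappa$ is admissible and vanishes on every $h_i$, and is therefore zero. The continuous characters of $A$ separate points, so $\kappa$ is trivial. This means that $[z,g]\in Z_{j-1}$ for all $g$. Hence $z\in Z_j\cap S$, and $z=1$.
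\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{T: main}}\label{S: mainProof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $G_x$ carries its Lie topology. Its universal cover $\widetilde G_x$ is a simply connected nilpotent Lie group. It acts on $Hx$ through $G_x$, and its orbit maps into $X$ are continuous.

Let $\gamma=(f_t)_{0\leq t\leq1}$ be a path in $H$ from the identity to a homeomorphism $f$. Its image in $G_x$ lifts to a path $\gamma_x$ in $\widetilde G_x$ that starts at $1$. We write $a_x=\gamma_x(1)$, and we define
\begin{equation}\label{E: flow}
\Phi_\gamma^s(x)=a_x^s\cdot x,\qquad s\in\R.
\end{equation}
Since $a_x$ depends only on the orbit of $x$, this is an action of $\R$ on the set $X$, and $\Phi_\gamma^1=f$. To prove that the action is continuous, we express it by words of bounded length in the maps $f_t$.

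For $u=(s_1,t_1,\dots,s_m,t_m)$ in the cube $W_m=[0,1]^{2m}$, define
\begin{gather*}
f_u=f_{s_1}f_{t_1}^{-1}\cdots f_{s_m}f_{t_m}^{-1},\\
w_x(u)=\gamma_x(s_1)\gamma_x(t_1)^{-1}\cdots\gamma_x(s_m)\gamma_x(t_m)^{-1}.
\end{gather*}
Then $f_u(x)$ is jointly continuous in $u$ and $x$, and $w_x(u)$ acts on $Hx$ as $f_u$. The set $K_x=w_x(W_1)$ satisfies the hypotheses of Proposition~\ref{P: roots}, and $K_x^m=w_x(W_m)$. By Proposition~\ref{P: frame}, the integers supplied by Proposition~\ref{P: roots} can be chosen independently of $x$.

The next lemma says that relations in the universal covers survive passage to a limit.

\begin{lemma}\label{L: relations}
Suppose that $x_i\to x$ in $X$ and $u_i\to u$ in $W_m$. If $w_{x_i}(u_i)=1$ for each $i$, then $w_x(u)=1$.
\end{lemma}
\begin{proof}
By Proposition~\ref{P: frame}, there are elements $h_1,\dots,h_r$ of $H$ such that $y=(h_1x,\dots,h_rx)$ has trivial stabilizer in $G_x$. Let $y_i=(h_1x_i,\dots,h_rx_i)$. Since $f_{u_i}$ fixes $y_i$, the map $f_u$ fixes $y$. Hence, writing $[h]$ for the class in $G_x$ of an element $h$ of $H$, we see that
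\[
\ell(t)=[f_{tu}],\qquad 0\leq t\leq 1,
\]
is a loop in $G_x$. Its lift is the path $t\mapsto w_x(tu)$, so it suffices to show that $\ell$ is null-homotopic.

Let $m'$ be given by Proposition~\ref{P: roots}, and consider the compact subsets
\[
Q=\{f_vy : v\in W_{m'}\},\qquad Q_i=\{f_vy_i : v\in W_{m'}\}
\]
of $X^r$. The formula $\rho(f_vy)=[f_v]$ defines a map from $Q$ to $G_x$. It is continuous because $v\mapsto f_vy$ is a quotient map from $W_{m'}$ onto $Q$. As $G_x$ is a manifold, it is an absolute neighbourhood retract, so $\rho$ extends continuously to a neighbourhood $U$ of $Q$ in $X^r$. For large $i$ we have $Q_i\subset U$. The loops
\[
\ell_i(t)=\rho(f_{tu_i}y_i)
\]
converge uniformly to $\ell$, so they are freely homotopic to $\ell$ for large $i$. On the other hand, Proposition~\ref{P: roots} shows that the point $w_{x_i}(tu_i)^s\cdot y_i$ lies in $Q_i$ for all $s$ and $t$ in $[0,1]$. Applying $\rho$ to these points, we obtain a homotopy of loops from a constant loop, at $s=0$, to $\ell_i$, at $s=1$. Therefore $\ell$ is null-homotopic.
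\end{proof}

Using Proposition~\ref{P: roots} once more, we fix an integer $m$ such that $a_x^s\in K_x^m$ for all $x$ in $X$ and all $s$ in $[-1,1]$.

\begin{lemma}\label{L: closed}
The set $E=\{(x,s,u)\in X\times[0,1]\times W_m : w_x(u)=a_x^s\}$ is closed.
\end{lemma}
\begin{proof}
Let $(x_i,s_i,u_i)$ be a sequence in $E$ that converges to $(x,s,u)$. Fix a positive integer $q$, and choose an integer $p$ with $|qs-p|\leq 1/2$. For large $i$ we have $|qs_i-p|\leq1$, so there is an element $v_i$ of $W_m$ such that
\[
w_{x_i}(u_i)^q\,a_{x_i}^{-p}=a_{x_i}^{qs_i-p}=w_{x_i}(v_i).
\]
After passing to a subsequence, we may assume that $v_i\to v$. The length of the word $w_{x_i}(u_i)^qa_{x_i}^{-p}w_{x_i}(v_i)^{-1}$ is independent of $i$, so Lemma~\ref{L: relations} gives $w_x(u)^qa_x^{-p}=w_x(v)$. Consequently
\[
w_x(u)^q\,a_x^{-qs}\in K_x^{2m}
\]
for every positive integer $q$. By the Baker--Campbell--Hausdorff formula, the map $t\mapsto\log\left(w_x(u)^ta_x^{-ts}\right)$ is a polynomial in $t$. It is bounded on the positive integers and vanishes at $0$, so it vanishes identically. Taking $t=1$ gives $w_x(u)=a_x^s$.
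\end{proof}

\begin{proposition}\label{P: flow}
Formula \eqref{E: flow} defines a flow on $X$ whose time one map is $f$. Each map $\Phi_\gamma^s$ has properties \textup{(i)}, \textup{(ii)}, and \textup{(iii)} of Theorem~\ref{T: main}.
\end{proposition}
\begin{proof}
Since $\Phi_\gamma^{s+1}=f\Phi_\gamma^s$, we need only consider $s$ in $[0,1]$. Suppose that $(x_i,s_i)\to(x,s)$, and choose $u_i$ such that $(x_i,s_i,u_i)\in E$. Every subsequence of $(u_i)$ has a further subsequence that converges to some $u$. Along it, by Lemma~\ref{L: closed},
\[
\Phi_\gamma^{s_i}(x_i)=f_{u_i}(x_i)\to f_u(x)=\Phi_\gamma^s(x).
\]
Thus the action is continuous.

Property (i) holds by construction. If $g$ centralizes $H$, then an element of $H$ fixes $Hx$ pointwise if and only if it fixes $Hg(x)$ pointwise. Hence $G_{g(x)}=G_x$ and $a_{g(x)}=a_x$. The map $\Phi_\gamma^s$ therefore agrees with one and the same element of $H$ at $x$ and at $g(x)$, which proves (ii).

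For (iii), fix $s$, and let $\mu$ be an $H$-invariant Radon measure. Cover $W_m$ by closed balls $D_1,\dots,D_l$ of radius $\varepsilon$, with centres $u_1,\dots,u_l$. The set $Y_j$ of points $x$ such that $(x,s,u)\in E$ for some $u$ in $D_j$ is closed and $H$-invariant, and these sets cover $X$. Define $F_\varepsilon(x)=f_{u_j}(x)$, where $j$ is the least index with $x\in Y_j$. The map $F_\varepsilon$ agrees with an element of $H$ on each piece of a finite partition of $X$ into $H$-invariant Borel sets, so it preserves $\mu$. As $\varepsilon\to0$, it converges pointwise to $\Phi_\gamma^s$. If $\varphi$ is a continuous function with compact support $C$, then all the functions $\varphi\circ F_\varepsilon$ vanish outside the compact set $\bigcup_{u\in W_m}f_u^{-1}(C)$. By dominated convergence, $\int\varphi\circ\Phi_\gamma^s\,d\mu=\int\varphi\,d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: main}]
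The first assertion follows from Proposition~\ref{P: flow}.

For the second, let $\Gamma$ be the free nilpotent group of class $c$ on generators $e_1,\dots,e_k$. We use the following facts, due to Mal'cev \cite{Ma1949}. The group $\Gamma$ is a lattice in a simply connected nilpotent Lie group $N$ of class at most $c$. Every homomorphism from $\Gamma$ to a simply connected nilpotent Lie group extends uniquely to a continuous homomorphism on $N$. Finally, there are elements $b_1,\dots,b_l$ of $\Gamma$ such that $(t_1,\dots,t_l)\mapsto b_1^{t_1}\cdots b_l^{t_l}$ is a homeomorphism from $\R^l$ to $N$.

The paths in $H$ that start at the identity form a nilpotent group of class at most $c$ under pointwise multiplication. There is therefore a homomorphism $b\mapsto\gamma^b$ from $\Gamma$ to this group that sends $e_j$ to a path ending at $g_j$. For each $x$, the map $b\mapsto\gamma^b_x(1)$ is a homomorphism from $\Gamma$ to $\widetilde G_x$. Let $\theta_x:N\to\widetilde G_x$ be its extension, which depends only on the orbit of $x$. The formula $g\cdot x=\theta_x(g)\cdot x$ defines an action of $N$ on the set $X$ in which $e_j$ acts as $g_j$. In this action, $b_1^{t_1}\cdots b_l^{t_l}$ acts as
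\[
\Phi_{\gamma^{b_1}}^{t_1}\cdots\Phi_{\gamma^{b_l}}^{t_l}.
\]
By Proposition~\ref{P: flow}, the action is continuous and has properties (i), (ii), and (iii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The equivalence relation $\equiv_f$}\label{S: size}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We turn to Theorem~\ref{T: arcs}, and we no longer assume that $X$ is finite dimensional. In this section and the next, $f$ is an $\folF$-homeomorphism with the arc matching property.

For $x$ in $X'$, define $f_x(r)=r+\tau(\Psi^r(x))$, so that $f(\Psi^r(x))=\Psi^{f_x(r)}(x)$. If $f_x(r)=f_x(r')$, then $\Psi^r(x)=\Psi^{r'}(x)$, and hence $r=r'$. Thus $f_x$ is injective, and since $f_x(r)>r$ for all $r$, it is increasing. It is also onto: if the orbit of $x$ is periodic then $f_x(r)-r$ is bounded, and otherwise this follows from the fact that $f$ maps the orbit onto itself. So $f_x$ is an increasing homeomorphism of $\R$ without fixed points.

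For $a\leq b$ we write $[a,b]_x$ for the arc $(\Psi^a(x),b-a)$. Its \emph{subarcs} are the arcs $[a',b']_x$ with $a\leq a'\leq b'\leq b$. In this notation,
\[
f_*[a,b]_x=[f_x(a),f_x(b)]_x.
\]
Our first step is to assign to each arc a size that is preserved by $f$.

\begin{lemma}\label{L: omega}
There is a continuous $f_*$-invariant function $\omega:\arcs\to[0,1]$ that vanishes exactly on the degenerate arcs.
\end{lemma}
\begin{proof}
The set $D$ of degenerate arcs is closed and, by hypothesis, it is a union of $\equiv_f$-classes. Let $C$ be the class of a nondegenerate arc, which is also closed. We construct a continuous function from $\arcs$ to $[0,1]$ that is constant on classes, equal to $0$ on $D$, and equal to $1$ on $C$.

Exhaust $\arcs$ by compact sets $\emptyset=L_0,L_1,L_2,\dots$, each contained in the interior of the next. Suppose that the function has been defined on $L_j$. Together with the prescribed values, it gives a continuous function on the compact set $L_j\cup((C\cup D)\cap L_{j+1})$ that takes equal values at equivalent points. Since $\equiv_f$ is closed, the quotient of $L_{j+1}$ by $\equiv_f$ is a compact Hausdorff space. Our function descends to a closed subset of this quotient, and Tietze's theorem extends it to $L_{j+1}$. This completes the construction.

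The sets on which such functions are positive form an open cover of $\arcs\setminus D$. Choose a countable subcover, and let $\omega$ be the sum of the corresponding functions with weights $2^{-1},2^{-2},\dots$.
\end{proof}

Next we make the size strictly monotonic, by a variant of the constructions of Whitney \cite{Wh1933} and Morse \cite{Mo1936}.

\begin{lemma}\label{L: size}
There is a continuous $f_*$-invariant function $\sigma:\arcs\to[0,1]$ that vanishes on degenerate arcs and satisfies $\sigma([a',b']_x)<\sigma([a,b]_x)$ whenever $[a',b']$ is a proper subinterval of $[a,b]$.
\end{lemma}
\begin{proof}
For an arc $\alpha$, let $\omega_j(\alpha)$ be the maximum of $\min_i\omega(\alpha_i)$ over all choices of $j$ subarcs $\alpha_1,\dots,\alpha_j$ of $\alpha$ whose parameter intervals have disjoint interiors. Each function $\omega_j$ is continuous and $f_*$-invariant, vanishes exactly on degenerate arcs, and does not decrease when the arc is enlarged. Also $\omega_j(\alpha)\to0$ as $j\to\infty$, because one of the $j$ subarcs must be short. Define $\sigma=\sum_{j\geq1}2^{-j}\omega_j$.

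Let $\alpha=[a',b']_x$ and $\beta=[a,b]_x$. We may assume that $\alpha$ is nondegenerate. There is a nondegenerate subarc $\delta$ of $\beta$ whose parameter interval does not overlap $[a',b']$. Since the numbers $\omega_j(\alpha)$ are positive and tend to $0$, we can choose $j$ such that $\omega_{j+1}(\alpha)<\omega_j(\alpha)\leq\omega(\delta)$. Adding $\delta$ to an optimal choice of $j$ subarcs of $\alpha$, we find that
\[
\omega_{j+1}(\beta)\geq\omega_j(\alpha)>\omega_{j+1}(\alpha).
\]
Hence $\sigma(\beta)>\sigma(\alpha)$.
\end{proof}

The function $\sigma$ need not be additive, so it does not yet measure time. It does allow us to interpolate between the identity and $f_x$. As $b$ increases from $a$ to $f_x(a)$, the ratio
\begin{equation}\label{E: ratio}
\frac{\sigma([a,b]_x)}{\sigma([a,b]_x)+\sigma([b,f_x(a)]_x)}
\end{equation}
increases continuously and strictly from $0$ to $1$. For $t$ in $[0,1]$, let $g_x^t(a)$ be the point $b$ at which it equals $t$.

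\begin{lemma}\label{L: g}
Each map $g_x^t$ is an increasing homeomorphism of $\R$ that commutes with $f_x$. Both $g_x^t(a)$ and $(g_x^t)^{-1}(a)$ are jointly continuous in $x$, $t$, and $a$. For fixed $x$ and $a$, the map $t\mapsto g_x^t(a)$ is a homeomorphism from $[0,1]$ to $[a,f_x(a)]$.
\end{lemma}
\begin{proof}
The last statement, and the continuity of $g_x^t(a)$, follow from the continuity and strict monotonicity of \eqref{E: ratio}. The map $g_x^t$ commutes with $f_x$ because $\sigma$ is $f_*$-invariant. For fixed $b$, the ratio \eqref{E: ratio} is a strictly decreasing function of $a$ on $[f_x^{-1}(b),b]$, and it runs from $1$ to $0$. Therefore $g_x^t$ is a continuous bijection of $\R$. It lies between the identity and $f_x$, so it is an increasing homeomorphism. The inverse of an increasing homeomorphism of $\R$ depends continuously on the homeomorphism, and this gives the remaining assertion.
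\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{T: arcs}}\label{S: arcsProof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We measure time on each orbit by a stationary measure for the maps $g_x^t$. The use of stationary measures as coordinates is well established in the study of groups acting on the circle and the line (see \cite{DKNP2013}). Their advantage here is that they are unique, and uniqueness will give continuity across the orbits.

Call a Radon measure $\mu$ on $\R$ \emph{stationary at $x$} if it is invariant under $f_x$ and
\begin{equation}\label{E: stationary}
\mu(B)=\int_0^1\mu\left(g_x^t(B)\right)dt
\end{equation}
for every Borel set $B$. Such a measure has no atoms. Indeed, if $B$ is a single point then the sets $g_x^t(B)$ are distinct points, so the integrand vanishes for all but countably many $t$. By invariance, the intervals $[a,f_x(a)]$ all have the same measure. We call $\mu$ \emph{normalized} if this measure is $1$.

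\begin{lemma}\label{L: stationary}
For each $x$ in $X'$ there is exactly one normalized measure $\mu_x$ that is stationary at $x$. Its support is $\R$.
\end{lemma}
\begin{proof}
The maps $g_x^t$ induce homeomorphisms of the circle $\R/f_x$, and the right-hand side of \eqref{E: stationary} defines a continuous affine self-map of the compact convex set of probability measures on this circle. By the Markov--Kakutani theorem there is a fixed point. Its lift to $\R$ is normalized and stationary.

Suppose that $\mu$ and $\mu'$ are both normalized and stationary, and let $h$ be the difference of their distribution functions, chosen so that $h(0)=0$. Then $h$ is continuous and $h\circ f_x=h$, so $h$ attains its maximum and its minimum. By \eqref{E: stationary}, the quantity
\[
\int_0^1h\left(g_x^t(a)\right)dt-h(a)
\]
does not depend on $a$. It is at most $0$ at a maximum of $h$ and at least $0$ at a minimum, so it vanishes. If $h$ has a maximum at $a$, it follows that $h$ is constant on $[a,f_x(a)]$. Hence $h=0$ and $\mu=\mu'$.

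Finally, suppose that $\mu_x([a,b])=0$, where $a<b$. The function $t\mapsto\mu_x(g_x^t([a,b]))$ is continuous and nonnegative, and its integral is $0$, so it vanishes for all $t$. For $a<r<b$, the open intervals $g_x^t(]a,b[)$ cover $[r,f_x(r)]$. This contradicts the normalization.
\end{proof}

Define $T(x,r)=\mu_x([0,r])$ for $r\geq0$, and $T(x,r)=-\mu_x([r,0])$ for $r<0$.

\begin{lemma}\label{L: T}
The function $T$ is continuous on $X'\times\R$.
\end{lemma}
\begin{proof}
Suppose that $x_i\to x$, and write $\mu_i=\mu_{x_i}$. Since $f_{x_i}\to f_x$ locally uniformly, each compact interval is covered by a bounded number of intervals of the form $[a,f_{x_i}(a)]$. The measures $\mu_i$ are therefore uniformly bounded on compact sets. Let $\mu$ be the vague limit of a subsequence. For each continuous function $\varphi$ with compact support,
\[
\int\varphi\,d\mu_i=\int\varphi\circ f_{x_i}\,d\mu_i=\int_0^1\!\!\int\varphi\circ(g_{x_i}^t)^{-1}\,d\mu_i\,dt.
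\]
By Lemma~\ref{L: g}, the integrands converge uniformly and are supported in a fixed compact set. Hence $\mu$ is stationary at $x$, and in particular it has no atoms. It follows that $\mu_i([0,f_{x_i}(0)])\to\mu([0,f_x(0)])$ along the subsequence, so $\mu$ is normalized. By Lemma~\ref{L: stationary}, $\mu=\mu_x$. Thus $\mu_i\to\mu_x$ vaguely, and since $\mu_x$ has no atoms, $T(x_i,\cdot)\to T(x,\cdot)$ locally uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: arcs}]
By Lemma~\ref{L: stationary}, each map $T(x,\cdot)$ is an increasing homeomorphism of $\R$, and $T(x,\tau(x))=\mu_x([0,f_x(0)])=1$. If $y=\Psi^a(x)$, then the translation $r\mapsto r+a$ conjugates $f_y$ and $g_y^t$ to $f_x$ and $g_x^t$. By uniqueness it carries $\mu_y$ to $\mu_x$, so $T$ satisfies \eqref{E: cocycle}. The formula
\[
\Phi^{T(x,r)}(x)=\Psi^r(x)
\]
therefore defines an action of $\R$ on $X'$ with $\Phi^1=f$, and this action is continuous by Lemma~\ref{L: T}.

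Extend each map $\Phi^t$ by the identity on the rest points. For $t$ in $[0,1]$ and $x$ in $X'$, we have $\Phi^t(x)=\Psi^r(x)$ for some $r$ in $[0,\tau(x)]$. The second condition in the arc matching property now shows that $\Phi$ is continuous on $[0,1]\times X$. Since $\Phi^{t+1}=f\Phi^t$, it is continuous on $\R\times X$. Hence $f$ is $\folF$-flowable.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Necessity of the hypotheses of Theorem~\ref{T: main}}\label{S: examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We finish with three examples. The first two are homeomorphisms of closed manifolds that are not flowable, although one lies in a connected solvable Lie group and the other is isotopic to the identity through homeomorphisms that commute with it. The third shows that the second part of Theorem~\ref{T: main} fails in infinite dimensions.

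The first two examples rely on the invariance of rotation vectors.

\begin{lemma}\label{L: rotation}
Let $Y$ be a closed connected manifold, let $g$ be a homeomorphism of $Y$, and let $\rho:Y\to\R^k$ be a continuous map such that $\rho\circ g=\rho$. If the homeomorphism $f(y,\theta)=(g(y),\theta+\rho(y))$ of $Y\times\T^k$ is the time one map of a flow, then $\rho$ is constant along the orbits of that flow.
\end{lemma}
\begin{proof}
Lift the flow to a flow $(\widetilde\Phi^t)$ on $Y\times\R^k$, which commutes with the covering translations. There is a vector $v$ in $\Z^k$ such that $\widetilde\Phi^1(y,\theta)=(g(y),\theta+\rho(y)+v)$. The second coordinate of $\widetilde\Phi^j(y,\theta)$, divided by $j$, therefore tends to $\rho(y)+v$ as $j\to\infty$. By compactness, each map $\widetilde\Phi^t$ changes the second coordinate by a bounded amount. It commutes with $\widetilde\Phi^j$, so it preserves this limit.
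\end{proof}

For the first example, observe that the maps
\[
(x,y)\mapsto(x+a,\ y+b\cos4\pi x+c\sin4\pi x),\qquad a,b,c\in\R,
\]
form a connected solvable Lie group of homeomorphisms of $\T^2$. This group contains
\[
f(x,y)=\left(x+\tfrac12,\ y+\cos4\pi x\right).
\]
If $f$ were the time one map of a flow, then $\cos4\pi x$ would be constant along its orbits, by Lemma~\ref{L: rotation}. The orbits are connected, so $x$ would be constant along them too. But $f$ changes $x$. Hence $f$ is not flowable.

For the second example, regard $S^3$ as the group of unit quaternions, and as the common boundary of two discs $D_1$ and $D_2$ whose union is the unit sphere $S^4$ in $\R^5$. Form a bundle $\pi:Y\to S^4$ by gluing $D_1\times S^3$ to $D_2\times S^3$ along their boundaries by the map
\[
(z,q)\mapsto(z,z^2qz^{-2}).
\]
The fibres of $Y$ are groups, and the sections $1$ and $-1$ are globally defined. On the closed $12$-manifold $Y\times\T^5$, define
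\[
f(y,\theta)=(-y,\ \theta+\pi(y)).
\]

\begin{proposition}\label{P: example}
The homeomorphism $f$ is isotopic to the identity through homeomorphisms that commute with $f$, but it is not flowable.
\end{proposition}
\begin{proof}
We first find a path of sections $(s_t)$ of $Y$ from $1$ to $-1$. Fix a path $\gamma$ from $1$ to $-1$ in $S^3$, and over $D_1$ let $s_t$ be the constant $\gamma(t)$. On the boundary of $D_2$ this prescribes the map $z\mapsto z^2\gamma z^{-2}$ from $S^3$ to the space $\Omega$ of paths in $S^3$ from $1$ to $-1$. This map is the composite of the map $z\mapsto z^2$, which has degree $2$, with the map $z\mapsto z\gamma z^{-1}$. Since $\pi_3(\Omega)=\pi_4(S^3)=\Z/2\Z$, it is null-homotopic, and so it extends over $D_2$. The homeomorphisms
\[
f_t(y,\theta)=\bigl(s_t(\pi(y))\,y,\ \theta+t\pi(y)\bigr),\qquad 0\leq t\leq1,
\]
join the identity to $f$, and they all commute with $f$.

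Suppose now that $f=\Phi^1$ for some flow. By Lemma~\ref{L: rotation}, the flow preserves $\pi(y)$. We have $f^2(y,\theta)=(y,\theta+2\pi(y))$, so for a dense set of points $y$ the torus $\{y\}\times\T^5$ is the closure of an orbit of $f^2$. As $\Phi^t$ commutes with $f^2$, the first coordinate of $\Phi^t(y,\theta)$ is independent of $\theta$ for these points $y$, and hence, by continuity, for all $y$. We obtain a flow on $Y$ that preserves each fibre and has time one map $y\mapsto-y$. This flow has no rest points. By compactness, for small $\varepsilon>0$ its time $\varepsilon$ map takes the section $1$ to a section that is nowhere equal to $1$ or $-1$.

The imaginary part of this section never vanishes. Normalizing it, we obtain maps $v_1:D_1\to S^2$ and $v_2:D_2\to S^2$ into the sphere of imaginary unit quaternions such that $v_2(z)=z^2v_1(z)z^{-2}$ on $S^3$. The restrictions of $v_1$ and $v_2$ to $S^3$ are null-homotopic, so the map $z\mapsto z^2iz^{-2}$ from $S^3$ to $S^2$ is null-homotopic. However, this map represents twice the class of the Hopf map in $\pi_3(S^2)=\Z$, and we have a contradiction.
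\end{proof}

For the third example, let $X$ be the closed unit ball of the real space $L^\infty[0,1]$ with the weak* topology, which is compact and metrizable. Let $f_t$ be the homeomorphism that changes the sign of a function on $[0,t]$. The maps $f_t$ form a path in $\Homeo(X)$ that starts at the identity, and they generate a path connected abelian group $H$ in which the square of every element is the identity. If the maps of a flow $(\Phi^t)$ have property (i) of Theorem~\ref{T: main}, then $\Phi^t=(\Phi^{t/2})^2$ is the identity for all $t$. A connected Lie group whose elements have property (i) therefore acts trivially, and its image cannot contain $f_1$.

\end{document}
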